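\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\so}{\mathfrak{so}_d}
\newcommand{\SO}{\mathrm{SO}_d}

\title{Global desynchronization and bursts of coherence for the Kuramoto model in arbitrary even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean-field Kuramoto model on the unit sphere of $\R^d$, with $d\geq4$ even and with distributed frequency matrices. We prove that, at weak coupling, the order parameter of every solution tends to zero. For a class of isotropic frequency distributions, this remains true almost up to the predicted onset of stationary coherent states, well after the uniform state has become unstable. For this class, we thus obtain the bursts of coherence observed by Chandra and Ott. Earlier global results concern $d=2$ and use a structure which is specific to the circle. We replace it by a nonlinear Plancherel inequality for the Lorentz group, which we combine with the Weyl integration formula.
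\end{abstract}

\section{Introduction}

Synchronization is observed in many populations of coupled oscillators, such as pacemaker cells, fireflies or arrays of Josephson junctions (see the reviews \cite{Ace,Str}). It results from a competition between the coupling, which aligns the individuals, and the spread of their natural frequencies, which disperses them. A basic question is to decide when dispersion wins, whatever the initial state.

The reference model is due to Y. Kuramoto \cite{Kur} and describes phases on a circle. Its order parameter relaxes by a mechanism akin to Landau damping \cite{SMM}. Nonlinear damping has been proved near the uniform state in \cite{Chi,Die,FGG}, and for analytic data at weak coupling in \cite{BCM}. H. Dietert \cite{Die} has also obtained a global result: below an explicit coupling strength, the order parameter is square integrable in time for every square integrable initial density.

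To describe the alignment of directions, the circle is replaced by the unit sphere of $\R^d$ and the frequencies by antisymmetric matrices \cite{Loh,Olf}. Much of the mathematical literature deals with identical or nearly identical agents (see e.g.\ \cite{MPG} and its references). The case of a continuous distribution of frequencies was explored by S. Chandra, M. Girvan and E. Ott \cite{CGO} through simulations and formal computations. They found that coherence appears at every positive coupling if $d$ is odd, and only above a positive threshold if $d$ is even. A related role of parity on lattices is reported in \cite{Qiu}. For even $d\geq4$, S. Chandra and E. Ott \cite{CO} then discovered a phenomenon which they named instability-mediated resetting. Below the threshold, an incoherent state may be unstable, but the instability only produces a burst, after which the order parameter returns to zero.

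To our knowledge, neither the global decay nor the return after a burst has been proved for any $d\geq4$. In this paper, we prove the global decay at weak coupling \textbf{in every even dimension and for every initial measure}, for frequency distributions which include the Gaussian one of \cite{CGO}. We also prove the return after a burst for isotropic distributions with two frequency scales.

The method of \cite{Die} uses the fact that, on the circle, the positive Fourier modes form a closed system and are all transported in the same direction. There is no such splitting on higher-dimensional spheres. However, the flow still consists of M\"obius transformations \cite{LMS}, and it is enough to bound their average size by the $L^2$ norm of the driving field. For the group $\mathrm{SU}(1,1)$, such a bound follows from the nonlinear Plancherel identity \cite{Den06,TT}, a trace formula of the type used in spectral theory in \cite{DK}. We need a substitute for the Lorentz group $\mathrm{SO}(d,1)$. The multilinear expansions of \cite{CK} apply in $L^s$ for $s<2$, but their terms are unbounded at $s=2$ \cite{MTT2}. Our approach is to split the motion along the eigenplanes of the frequency matrix and to control the commutators by an area term, as in rough path theory \cite{Lyo}. This requires a variational estimate in each plane. Maximal estimates for $\mathrm{SU}(1,1)$ are studied in \cite{MTT1,Pol}, and some of their strong forms are false \cite{Den26}. We only need a weak form, which we prove directly.

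Section \ref{sec:model} presents the model and Section \ref{sec:results} the results. The dynamical statements are derived from the Plancherel inequality in Section \ref{sec:dyn}, and the inequality is proved in Section \ref{sec:plan}. Section \ref{sec:conc} lists some open questions. Two lemmas on $\mathrm{SU}(1,1)$ are proved in the appendices.

\section{Modelling context}\label{sec:model}

Throughout the paper, $d=2p$ with $p\geq2$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the $L^2$ norm and $1$ for identity matrices. The constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, except in statements about limits.

\subsection{The particle system}

Agent $i\in\{1,\dots,N\}$ has a direction $\sigma_i(t)\in\mathbb S^{d-1}$ and a fixed frequency $W_i$ in the space $\so$ of real antisymmetric matrices. Given a coupling strength $K>0$, the directions obey
\begin{equation}\label{eq:part}
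\dot\sigma_i=W_i\sigma_i+K\big(r_N-(r_N\cdot\sigma_i)\sigma_i\big),\qquad r_N=\frac1N\sum_{i=1}^N\sigma_i .
\end{equation}

\subsection{The kinetic equation}

The mean-field model governs a probability measure $f(t)$ on $\mathbb S^{d-1}\times\so$:
\begin{equation}\label{eq:kin}
\partial_tf+\nabla_\sigma\cdot\Big(\big[W\sigma+K(r-(r\cdot\sigma)\sigma)\big]f\Big)=0,\qquad r(t)=\int\sigma\,df(t).
\end{equation}
The vector $r$ is the order parameter. By a solution, we mean the image of an initial probability measure under the flow of
\begin{equation}\label{eq:char}
\dot\sigma=W\sigma+v-(v\cdot\sigma)\sigma,
\end{equation}
with $v=Kr$. Since $W$ is antisymmetric, this flow is Lipschitz in $v$ uniformly in $W$. Global existence and uniqueness therefore follow from a contraction argument on $r$. The marginal $\mu$ of $f$ in the variable $W$ is conserved. The product $f_*$ of the uniform probability on the sphere with $\mu$ is a stationary solution, called the uniform state.

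\subsection{Eigenplanes and frequency distributions}

We identify $\R^d$ with $\C^p$. For $\omega\in\R^p$, let $\Omega_\omega\in\so$ multiply the $j$-th complex coordinate by $i\omega_j$. The Weyl integration formula \cite{DuK} states that, for some $c_d>0$ and all measurable $F\geq0$,
\begin{equation}\label{eq:weyl}
\int_{\so}F\,dW=c_d\int_{\SO}\int_{\R^p}F(U\Omega_\omega U^T)\prod_{j<l}(\omega_j^2-\omega_l^2)^2\,d\omega\,dU,
\end{equation}
where $dU$ is the Haar probability. By Schur's lemma, the average of $UAU^T$ is $(\mathrm{Tr}A/d)\,1$ for every matrix $A$. In particular,
\begin{equation}\label{eq:schur}
\int|(U^Tv)_j|^2\,dU=\frac{|v|^2}p,\qquad \int Ue^{t\Omega_\omega}U^T\,dU=\Big(\frac1p\sum_j\cos\omega_jt\Big)\,1 .
\end{equation}

\section{Main results and discussion}\label{sec:results}

\begin{theorem}\label{thm:weak}
Suppose that $\mu$ has a density bounded by a multiple of $(1+\|W\|)^{-s}$, with $s>d(d-1)/2$. There exist $K_0,C>0$, depending only on $\mu$, such that for $0<K\leq K_0$, every solution of \eqref{eq:kin} with marginal $\mu$ satisfies
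\[
\int_0^\infty|r(t)|^2\,dt\leq\frac CK,\qquad\lim_{t\to\infty}r(t)=0 .
\]
\end{theorem}

No smoothness or symmetry is required. The initial measure is arbitrary and may, for instance, be fully synchronized. Since $d(d-1)/2=\dim\so$, the condition on $s$ just says that the majorant is integrable.

Next, let $\mu$ be the law of $U\Omega_\omega U^T$, where $U,\omega_1,\dots,\omega_p$ are independent, $U$ is Haar distributed and $\omega_j$ has a bounded continuous density $g_j$. We say that $\mu$ is a two-scale distribution with ratio $\theta\in(0,1]$ if
\[
\sup g_1=g_1(0),\qquad \sup g_j\leq\theta\,g_1(0)\quad(j\geq2).
\]
An example is given by centered Gaussians with standard deviations $1,\theta^{-1},\dots,\theta^{-1}$. We set
\[
h=\frac1p\sum_jg_j,\qquad K_u=\frac d{(d-1)\pi h(0)},\qquad K_s=\frac2{\pi h(0)} .
\]

\begin{theorem}\label{thm:reset}
For every $\delta\in(0,1/3)$, there exists $\theta=\theta(\delta,d)>0$ such that the following holds for all two-scale distributions with ratio $\theta$.
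\begin{itemize}
\item[(i)] If $K\leq(1-\delta)K_s$, every solution satisfies $r(t)\to0$ as $t\to\infty$, and $\int_0^\infty|r|^2\,dt$ is bounded independently of the solution.
\item[(ii)] If $K>K_u$, there are $s>0$, a unit vector $r_1$ and a solution defined for all $t\in\R$ such that $f(t)\to f_*$ weakly and $r(t)=e^{st}r_1+O(e^{2st})$ as $t\to-\infty$.
\item[(iii)] If $K>K_s$, there is a stationary solution with $r\neq0$.
\end{itemize}
\end{theorem}

We have $K_u/K_s=d/(2d-2)\leq2/3$, so that (i) and (ii) hold together for $K_u<K\leq(1-\delta)K_s$. In this range, the solution of (ii) is a burst: it leaves the uniform state, its order parameter grows exponentially, and it eventually returns to zero. For $d=2$, the two thresholds would coincide. Statement (iii) shows that (i) is optimal up to the factor $1-\delta$. The thresholds correspond to the formal analyses of \cite{CGO,CO}, and the main contribution of the theorem is (i).

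The decay has a counterpart for the particle system, uniformly in time.

\begin{corollary}\label{cor:part}
Let $\mu$ and $K$ be as in Theorem \ref{thm:weak} or Theorem \ref{thm:reset} (i), and let $W_1,W_2,\dots$ be independent with law $\mu$. There is a constant $C$ such that, almost surely, for every $T>0$ and all sufficiently large $N$, all solutions of \eqref{eq:part} satisfy
\[
\sup_{t\geq0}\frac1T\int_t^{t+T}|r_N|^2\leq\frac CT .
\]
\end{corollary}

These results rest on one inequality. Let $\gamma_1,\dots,\gamma_d$ be Hermitian matrices of size $2^p$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, and let $\gamma(v)=\sum_av_a\gamma_a$ in real coordinates. Let $q=(q_1,\dots,q_p)$ be a bounded measurable map from a compact interval $I_0$ to $\C^p$. For an interval $I\subset I_0$, we denote by $G_I$ the propagator across $I$ of
\begin{equation}\label{eq:G}
\dot G=\tfrac12\,\gamma\big(e^{-t\Omega_\omega}q(t)\big)\,G .
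\end{equation}
This is a Lorentz transformation written in the spin representation. As the $\gamma_a$ are trace-free, we have $\det G_I=1$ and $\log\|G_I\|\geq0$.

\begin{theorem}[Nonlinear Plancherel inequality]\label{thm:plan}
Let $\omega_1,\dots,\omega_p$ be independent, with densities bounded by $M_1\geq M_2\geq\dots\geq M_p$ respectively. For every $\varepsilon>0$, there is $C_\varepsilon$, depending only on $\varepsilon$ and $d$, such that
\begin{equation}\label{eq:plan}
\E\log\|G_{I_0}\|\leq\frac\pi4\sum_{j=1}^pM_j\|q_j\|_2^2+(\varepsilon M_1+C_\varepsilon M_2)\|q\|_2^2+C_\varepsilon .
\end{equation}
\end{theorem}

The essential point is that $C_\varepsilon$ does not depend on the length of $I_0$. For Theorem \ref{thm:reset}, it also matters that $\pi/4$ is the exact constant for a single plane.

Let us indicate the limits of these results. We do not compute $K_0$. The Gaussian distribution of \cite{CGO} is covered by Theorem \ref{thm:weak} but not by Theorem \ref{thm:reset}. Finally, we prove that $r(t)$ converges as $t\to\infty$, and make no such claim about $f(t)$.

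\section{Proof of Theorems \ref{thm:weak} and \ref{thm:reset}}\label{sec:dyn}

\subsection{Decay of the order parameter}

For a continuous field $v:[0,T]\to\R^d$, let $\mathcal D(W,v)$ be the supremum of $\int_0^Tv\cdot\sigma\,dt$ over all solutions of \eqref{eq:char} on the sphere.

\begin{lemma}\label{lem:spin}
We have $\mathcal D(U\Omega_\omega U^T,v)\leq2\log\|G_{[0,T]}\|$, where $G$ is associated with $q=U^Tv$.
\end{lemma}

\begin{proof}
Set $\tilde\sigma=e^{-t\Omega_\omega}U^T\sigma$ and $\tilde q=e^{-t\Omega_\omega}q$, so that $\dot{\tilde\sigma}=\tilde q-(\tilde q\cdot\tilde\sigma)\tilde\sigma$. Choose a unit vector $\psi_0$ with $\gamma(\tilde\sigma(0))\psi_0=\psi_0$, and let $\psi=G_{[0,t]}\psi_0$. By the anticommutation relations, $\chi=(\gamma(\tilde\sigma)-1)\psi$ satisfies
\[
\dot\chi=-\big(\tfrac12\gamma(\tilde q)+\tilde q\cdot\tilde\sigma\big)\chi,\qquad\chi(0)=0 .
\]
Thus $\gamma(\tilde\sigma)\psi=\psi$ at all times, and
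\[
\frac d{dt}|\psi|^2=\psi^*\gamma(\tilde q)\psi=\tfrac12\psi^*\big(\gamma(\tilde q)\gamma(\tilde\sigma)+\gamma(\tilde\sigma)\gamma(\tilde q)\big)\psi=(v\cdot\sigma)|\psi|^2 .
\]
Hence $\int_0^Tv\cdot\sigma\,dt=2\log|\psi(T)|$.
\end{proof}

\begin{lemma}\label{lem:gain}
Suppose that, for all $T$ and $v$,
\begin{equation}\label{eq:gain}
\int\mathcal D(W,v)\,d\mu\leq C_1\|v\|_2^2+C_2,
\end{equation}
and that $C_1K<1$. Then every solution satisfies $\int_0^\infty|r|^2\leq C_2/(K(1-C_1K))$ and $r(t)\to0$. Moreover, the conclusion of Corollary \ref{cor:part} holds.
\end{lemma}

\begin{proof}
Taking $v=Kr$ and averaging over the characteristics, we get
\[
K\int_0^T|r|^2\leq\int\mathcal D(W,Kr)\,d\mu\leq C_1K^2\int_0^T|r|^2+C_2,
\]
which is the integral bound. Since $|r(t+\tau)-r(t)|\leq\int\min(2,|\tau|(\|W\|+K))\,d\mu$, the function $r$ is uniformly continuous. So it tends to zero.

For fixed $T$, the functions $\mathcal D(\cdot,v)$ with $|v|\leq K$ are uniformly bounded and, by Gronwall's lemma, uniformly Lipschitz. Almost surely, the empirical measure $\mu_N$ of the $W_i$ tends to $\mu$ in the bounded Lipschitz distance. For large $N$, it therefore satisfies \eqref{eq:gain} for these $v$, with $C_2+1$ in place of $C_2$. The first computation then applies to \eqref{eq:part} on every interval of length $T$.
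\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The weight in \eqref{eq:weyl} has degree $2p(p-1)$, and $s':=s-2p(p-1)>p$. Hence $\mu$ is bounded by a multiple of the law of $U\Omega_\omega U^T$, where $U$ is Haar distributed and the $\omega_j$ are independent, with density proportional to $(1+|\omega_j|)^{-s'/p}$. Since $\log\|G\|\geq0$, Lemma \ref{lem:spin} and Theorem \ref{thm:plan}, applied for each $U$, give \eqref{eq:gain}. We take $K_0=1/(2C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reset} (i)]
We use Lemma \ref{lem:spin} and \eqref{eq:plan} with $M_1=g_1(0)\leq p\,h(0)$ and $M_j=\theta M_1$ for $j\geq2$. Averaging over $U$ with \eqref{eq:schur}, we obtain \eqref{eq:gain} with
\[
C_1=M_1\Big(\frac\pi{2p}+\frac{\pi\theta}2+2\varepsilon+2C_\varepsilon\theta\Big)\leq\frac1{K_s}\Big(1+p\theta+\frac{4p}\pi(\varepsilon+C_\varepsilon\theta)\Big).
\]
Choosing first $\varepsilon$ and then $\theta$ small gives $C_1\leq(1+\delta)/K_s$, whence $C_1K<1$.
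\end{proof}

In both cases, Corollary \ref{cor:part} follows from Lemma \ref{lem:gain}.

\subsection{The unstable solution}

We prove Theorem \ref{thm:reset} (ii). The continuous function
\[
\chi(s)=K\Big(1-\frac1d\Big)\int_\R\frac{s\,h(\lambda)}{s^2+\lambda^2}\,d\lambda
\]
tends to $K/K_u>1$ as $s\to0^+$ and to $0$ as $s\to\infty$. Let $s$ be the largest root of $\chi=1$. Then $\inf_{n\geq2}|1-\chi(ns)|>0$. We label the characteristics by $(y,W)$, distributed according to $f_*$, and solve
\[
\sigma(t)=e^{tW}y+K\int_0^\infty e^{\tau W}\big[r-(r\cdot\sigma)\sigma\big](t-\tau)\,d\tau
\]
in the form $\sigma=\sum_{n\geq0}e^{nst}\sigma_n(e^{tW}y,W)$, $r=\sum_{n\geq1}e^{nst}r_n$, with $\sigma_0(y,W)=y$. The equations for the coefficients are $r_n=\int\sigma_n\,df_*$ and
\[
\sigma_n(y,W)=K\int_0^\infty e^{-ns\tau}e^{\tau W}\big[r_n-(r_n\cdot\sigma_0)\sigma_0-\mathcal N_n\big](e^{-\tau W}y,W)\,d\tau,
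\]
where $\mathcal N_n$ is the sum of the $(r_i\cdot\sigma_j)\sigma_l$ with $i+j+l=n$ and $1\leq i<n$. By \eqref{eq:schur}, the terms containing $r_n$ have mean $\chi(ns)r_n$.

Since $\mathcal N_1=0$ and $\chi(s)=1$, we may take for $r_1$ any unit vector. For $n\geq2$, the equations determine $r_n$ and $\sigma_n$, with $|r_n|\leq\sup|\sigma_n|\leq C\sup|\mathcal N_n|$ and $C$ independent of $n$. Thus $\sum_{n\geq1}\sup|\sigma_n|\,z^n$ is majorized by the solution $\nu(z)$ of
\[
\nu=z\sup|\sigma_1|+C(2\nu^2+\nu^3),\qquad\nu(0)=0,
\]
which is analytic near $0$. So the series converge for $t$ near $-\infty$. We have $|\sigma|=1$, because $|\sigma|^2-1$ vanishes at $-\infty$ and solves a linear equation with the integrable coefficient $-2Kr\cdot\sigma$. The law $f(t)$ of $(\sigma(t),W)$ has the required asymptotics, and we continue it to all later times. \qed

\subsection{Stationary coherent solutions}

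We prove Theorem \ref{thm:reset} (iii). Fix a unit vector $e$, and consider \eqref{eq:char} with the constant field $v=\kappa e$, $\kappa>0$. With $q=U^Tv$, set
\[
\Psi(\Lambda)=|(\Lambda-W)^{-1}v|^2=\sum_j\frac{|q_j|^2}{\Lambda^2+\omega_j^2} .
\]
Almost surely, $W$ is invertible and $\Psi(0)\neq1$.

If $\Psi(0)>1$, let $\Lambda>0$ solve $\Psi(\Lambda)=1$. Then $\sigma=(\Lambda-W)^{-1}v$ is a unit vector with $v\cdot\sigma=\Lambda$, so it is an equilibrium. We attach to $W$ the Dirac mass at this point.

If $\Psi(0)<1$, set $\Lambda=0$ and $x=-W^{-1}v$, so that $|x|<1$. Along the flow, we have $\frac d{dt}\log(1-x\cdot\sigma)=-v\cdot\sigma$, while the divergence of the vector field is $-(d-1)\,v\cdot\sigma$. Thus the probability density proportional to $(1-x\cdot\sigma)^{1-d}$ is invariant, and $v\cdot\sigma$ has zero mean under it. We attach this density to $W$.

The resulting measure is invariant under the rotations fixing $e$. Its order parameter is therefore parallel to $e$, and $v\cdot r=\E\Lambda$. It solves \eqref{eq:kin} as soon as $\E\Lambda=\kappa^2/K$. Now $\Lambda$ is continuous in $\kappa$ and
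\[
\max_j(|q_j|^2-\omega_j^2)_+^{1/2}\leq\Lambda\leq\kappa .
\]
As $\kappa\to0$, two of the $|\omega_j|$ are less than $\kappa$ with probability $O(\kappa^2)$. Replacing the maximum by a sum and using \eqref{eq:schur}, we find $\E\Lambda\geq\kappa^2/K_s+o(\kappa^2)$. So $\E\Lambda-\kappa^2/K$ is positive for small $\kappa$ and nonpositive at $\kappa=K$. Hence it has a positive zero. \qed

\section{Proof of Theorem \ref{thm:plan}}\label{sec:plan}

We may assume that $\|q\|_2\neq0$ and $\varepsilon\leq1/2$. We bisect $I_0$ repeatedly into halves carrying equal parts of $\int|q|^2$. The intervals obtained after $n$ bisections are called dyadic of level $n$. Intervals are called disjoint when their interiors are.

\subsection{Estimates in a single plane}

For a bounded complex function $u$ and $\lambda\in\R$, let $S_I$ be the propagator across $I$ of
\begin{equation}\label{eq:S}
\dot S=\frac12\begin{pmatrix}0&\bar ue^{i\lambda t}\\ ue^{-i\lambda t}&0\end{pmatrix}S,\qquad S_I=\begin{pmatrix}a_I&\bar b_I\\ b_I&\bar a_I\end{pmatrix}.
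\end{equation}
With $\ell(I)=\log\|S_I\|=\log\|S_I^{-1}\|$, we have $|a_I|=\cosh\ell(I)$ and $|b_I|=\sinh\ell(I)$. A function of $\lambda$ has spectrum in a set if it is a superposition of the $e^{i\lambda\tau}$ with $\tau$ in this set. The next lemma is proved in Appendix \ref{app:A}. Its first part is the classical nonlinear Plancherel identity.

\begin{lemma}\label{lem:one}
(i) We have $\int_\R\log|a_I|\,d\lambda=\frac\pi4\int_I|u|^2$.

(ii) We can write $S_I=1+Y_I+R_I$ with $Y_I=\left(\begin{smallmatrix}0&\bar y_I\\ y_I&0\end{smallmatrix}\right)$, where $y_I$ has spectrum in $-I$ and
\[
\|y_I\|_2^2\lesssim\int_I|u|^2,\qquad\big|\{\lambda:\|R_I\|>s\}\big|\lesssim\frac1s\int_I|u|^2\quad(0<s\leq1).
\]
\end{lemma}

If $\lambda$ has a density bounded by $M$ and $M\int_I|u|^2\leq m$, integration in $s$ gives
\begin{equation}\label{eq:mom}
\begin{gathered}
\E\|Y_I\|^2+\E\min(1,\|R_I\|)^2\lesssim m,\\
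\E\min(1,\|R_I\|)\lesssim\min\big(1,m\log(2+1/m)\big)\lesssim m^{3/4}.
\end{gathered}
\end{equation}

Let $G^j_I$ be the propagator of \eqref{eq:G} when only the component $q_j$ is kept. Sending the first two Pauli matrices to $\gamma_{2j-1}$ and $\gamma_{2j}$ defines an isometric embedding of the algebra of $2\times2$ matrices. For $(u,\lambda)=(q_j,\omega_j)$, it sends $S_I$ to $G_I^j$. We denote by $Y^j_I$, $R^j_I$ the images of $Y_I$, $R_I$, and set $\ell_j(I)=\log\|G_I^j\|$. These quantities depend on $\omega_j$ only. The following variational estimate is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:var}
There is a constant $c_\varepsilon\geq3$, depending only on $\varepsilon$, with the following property. For every $N\geq1$ and every $j$, there is a function $V_j(\omega_j)\geq0$ such that
\[
\E V_j\leq\frac\pi4M_j\|q_j\|_2^2+O\big(\varepsilon M_j\|q\|_2^2+1\big),
\]
and such that
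\[
\sum_i\big(\ell_j(I_i)-c_\varepsilon\log(2n_i)\big)\leq V_j
\]
whenever the $I_i$ are disjoint intervals and each $I_i$ is a union of dyadic intervals of level $n_i\in\{1,\dots,N\}$.
\end{lemma}

We stress that the family $(I_i)$ is allowed to depend on $\omega$.

\subsection{The splitting}

Let $n_0$ be a large integer, depending only on $\varepsilon$ and $d$. Define
\[
n_{k+1}=\lceil1.01\,n_k\rceil,\qquad\eta_k=2^{-n_k},\qquad B_k=\eta_k/\eta_{k+1}\leq2\eta_k^{-1/100},
\]
\[
H_k=\sqrt{n_k},\qquad\tau_k=e^{-2H_k},\qquad L_k=c_\varepsilon\log(2n_{k+1}).
\]
Since $k+1\lesssim\log n_k$, we can require that
\begin{equation}\label{eq:LH}
(k+1)L_k\leq\varepsilon H_k\qquad(k\geq0).
\end{equation}
Set $\alpha_j=M_j\|q\|_2^2/\eta_0$. Until the last step, we assume that
\begin{equation}\label{eq:small}
\alpha_1^2\alpha_2\leq1 .
\end{equation}
As the $\alpha_j$ are nonincreasing, this implies $\alpha_j^a\alpha_l^b\leq1$ whenever $j\neq l$, $a,b>0$ and $1/2\leq a/b\leq2$.

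A cell of generation $k$ is a dyadic interval $J$ of level $n_k-n_0$. It satisfies $M_j\int_J|q|^2=\alpha_j\eta_k$, and there are at most $1/\eta_k$ such cells. We stop at a large generation $k_*\geq1$, whose cells are called terminal. A nonterminal cell has $B_k$ children $c$, ordered chronologically. A run is a union of consecutive children.

We compare $G_J$ with $P_J=G_J^1\cdots G_J^p$. The area $A_J$ is zero for terminal cells, and is otherwise defined by
\[
A_J=\sum_cA_c+\sum_{j<l}\sum_{c<c'}[Y^l_{c'},Y^j_c].
\]
The defect is $\Delta_J=P_J^{-1}G_J-1-A_J$. For a nonterminal cell $J$, we also set
\[
w_j=\sum_c\min(1,\|R^j_c\|),\qquad x_j=w_j+\sum_c\|Y^j_c\|,\qquad x=\sum_jx_j,\qquad\xi=\sum_c\|A_c\| .
\]

For each $\omega$, we classify the cells, starting from the last generation. Terminal cells are declared intact. For a nonterminal cell $J$ of generation $k$, let $\rho$ be the sum of $\|\Delta_c\|$ over its intact children. We say that $J$ is
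\begin{itemize}
\item \emph{exceptional} if $\xi+\rho>\tau_k$, or if $x_j>\tau_k$ for two different indices $j$;
\item \emph{tall} if $\ell_j(I)>H_k$ for some $j$ and some run $I$ of intact children;
\item \emph{intact} if it is neither exceptional nor tall and all its children are intact.
\end{itemize}

\begin{lemma}\label{lem:run}
Let $J$ be a nonterminal, nonexceptional cell of generation $k$, and let $I$ be a run of intact children. There are an index $j$ and a partition of $I$ into runs $I_1,\dots,I_s$ such that
\begin{equation}\label{eq:run}
\log\|G_I\|\leq\sum_{i=1}^s\ell_j(I_i)-(s-1)H_k+O(1).
\end{equation}
In particular, $\log\|G_J\|\leq H_k+O(1)$ if $J$ is intact.
\end{lemma}

\begin{proof}
Choose $j$ such that $x_l\leq\tau_k$ for all $l\neq j$. For the intact children, the identity $G_c=P_c(1+A_c+\Delta_c)$ gives
\begin{equation}\label{eq:F}
\begin{gathered}
G_c=(1+F_c)\,G_c^j\,(1+F_c'),\\
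\sum_c\big(\|F_c\|+\|F_c'\|\big)\lesssim\vartheta:=\xi+\rho+\sum_{l\neq j}x_l\lesssim\tau_k .
\end{gathered}
\end{equation}
Expand $G_I$ with respect to the $F_c$ and $F'_c$. A term containing $n$ of these factors cuts $I$ into at most $n+1$ runs. Hence
\[
\|G_I\|\leq\prod_c(1+e^{H_k}\|F_c\|)(1+e^{H_k}\|F'_c\|)\ \max\Big\{e^{-(s-1)H_k}\prod_{i=1}^s\|G^j_{I_i}\|\Big\},
\]
the maximum being over all partitions into runs. The first product is $O(1)$. If $J$ is intact, we take $I=J$ and use $\ell_j(I_i)\leq H_k$.
\end{proof}

\begin{lemma}\label{lem:def}
If $J$ is a nonterminal intact cell of generation $k$, then
\begin{equation}\label{eq:def}
\|\Delta_J\|\lesssim e^{6H_k}\Big(\rho+\xi^2+\xi x+\sum_{j\neq l}(x_j^2+w_j)\,x_l\Big).
\end{equation}
\end{lemma}

\begin{proof}
We note that $\|A_J\|\lesssim\xi+\sum_{j\neq l}x_jx_l$.

Suppose first that $x_j\leq\tau_k$ for all $j$. Then $X_c^j=G_c^j-1$ satisfies $\sum_c\|X_c^j\|\leq x_j$. Let $Q$ be the product of the $P_c$, with later children on the left. Expanding the factors $1+A_c+\Delta_c$, we get
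\[
G_J=Q+\sum_cA_c+O(\rho+\xi^2+\xi x).
\]
The matrices $Q$ and $P_J$ are products of the same factors $1+X_c^j$, in two different orders. Their monomials involving a single index $j$ coincide. The other monomials of degree at least three have total norm $\lesssim x\sum_{j\neq l}x_jx_l\lesssim\sum_{j\neq l}x_j^2x_l$. Therefore
\[
Q-P_J=\sum_{j<l}\sum_{c<c'}[X^l_{c'},X^j_c]+O\Big(\sum_{j\neq l}x_j^2x_l\Big).
\]
Replacing $X$ by $Y$ in the commutators costs $O(\sum_{j\neq l}w_jx_l)$. Thus $G_J-P_J-A_J$ is bounded by a multiple of the bracket in \eqref{eq:def}. The same is true of $x\|A_J\|$, and we conclude by multiplying by $P_J^{-1}=1+O(x)$.

Suppose now that $x_j>\tau_k$ for one index $j$, which is then unique. In the product of the matrices \eqref{eq:F}, we move all the factors $1+F_c$ and $1+F_c'$ to the right. This conjugates them by matrices $G^j_I$, where $I$ is a run or is empty. Since $J$ is not tall and $e^{2H_k}\vartheta\lesssim1$, we obtain
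\[
(G^j_J)^{-1}G_J=1+O(e^{2H_k}\vartheta),\qquad\text{and likewise}\qquad P_J^{-1}G_J^j=1+O(e^{2H_k}\vartheta).
\]
Hence $\|\Delta_J\|\lesssim e^{2H_k}\vartheta+x_j\sum_{l\neq j}x_l$. As $1\leq e^{2H_k}x_j$, this implies \eqref{eq:def}.
\end{proof}

\subsection{Exceptional cells are rare}

\begin{lemma}\label{lem:rare}
If $n_0$ is large enough, and if $k_*$ is large enough depending also on $q$ and $I_0$, the expected number of exceptional cells of generation $k$ is $O(e^{8H_k}\eta_k^{1/5})$.
\end{lemma}

\begin{proof}
Unfolding its definition, we see that $A_J$ is a sum of commutators over all pairs of siblings $c<c'$ contained in $J$. For fixed $j<l$, this sum is a combination of four constant matrices. The coefficients are $\sum y^j_c(\omega_j)\,y^l_{c'}(\omega_l)$ and the three analogous sums with conjugated factors. The rectangles $c\times c'$ are disjoint subsets of $J\times J$. By Lemma \ref{lem:one} (ii), the terms of each sum are therefore orthogonal in $L^2(\R^2)$. For a cell of generation $k$, this gives $\E\|A_J\|^2\lesssim\alpha_1\alpha_2\eta_k^2$.

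We drop the index $k$ from $B$, $\eta$ and $\tau$. The previous bound and \eqref{eq:mom} yield
\[
\E\xi^2\lesssim\alpha_1\alpha_2\eta^2,\qquad\E x_j^2\lesssim B\alpha_j\eta,\qquad\E w_j\lesssim B(\alpha_j\eta)^{3/4}.
\]
The pairs $(x_j,w_j)$ are independent. Using \eqref{eq:small} and the Cauchy--Schwarz inequality, we find
\[
\E\Big(\xi^2+\xi x+\sum_{j\neq l}(x_j^2+w_j)x_l\Big)\lesssim B^{3/2}\eta^{5/4}\lesssim\eta^{1.235}.
\]
Let $D_k$ be the expectation of the sum of $\|\Delta_J\|$ over the intact cells of generation $k$. By Lemma \ref{lem:def},
\begin{equation}\label{eq:rec}
D_k\lesssim e^{6H_k}\big(D_{k+1}+\eta_k^{0.235}\big)\qquad(k<k_*).
\end{equation}
For large $k_*$, terminal cells satisfy $\int_J|q|\leq1$. Since $G_J$ and $P_J$ agree to first order in $q$, we then have $\|\Delta_J\|\lesssim(\int_J|q|)^2\leq|J|\int_J|q|^2$. Thus $D_{k_*}\lesssim|I_0|\,\|q\|_2^2\,\eta_{k_*}/\eta_0$, and we choose $k_*$ so that $D_{k_*}\leq\eta_{k_*}^{1/5}$. As $\eta_{k+1}^{1/5}\leq\eta_k^{0.202}$ and $H_k=\sqrt{n_k}$, a downward induction in \eqref{eq:rec} shows that $D_k\leq\eta_k^{1/5}$ for all $k$, provided that $n_0$ is large in terms of $d$.

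By Markov's inequality and independence, a cell is exceptional with probability
\[
\lesssim\tau^{-2}\eta^2+\tau^{-1}\E\rho+\tau^{-4}B^2\eta^2 .
\]
Summing over generation $k$ gives $O(\tau^{-4}(B^2\eta+D_{k+1}))$, which proves the lemma.
\end{proof}

\subsection{End of the proof}

We apply Lemma \ref{lem:var} with $N=n_{k_*}-n_0$ and set $V=\sum_jV_j$. In sums over cells, $k$ denotes the generation of the cell.

Let $\mathcal B$ consist of $I_0$ and of the cells which are not intact. The maximal runs of intact children of the cells of $\mathcal B$ form a partition of $I_0$. We bound $\log\|G_{I_0}\|$ by subadditivity along this partition.

If $J\in\mathcal B$ is exceptional, we treat its intact children one by one. By Lemma \ref{lem:run}, or by $\int_c|q|\leq1$ if they are terminal, they contribute $O(B_kH_{k+1})$ in total.

If $J\in\mathcal B$ is not exceptional, \eqref{eq:run} and $L_k\leq H_k$ give, for each maximal run $I$,
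\[
\log\|G_I\|\leq\sum_i\big(\ell_j(I_i)-L_k\big)+O(L_k).
\]
All the intervals $I_i$ obtained in this way are disjoint. By Lemma \ref{lem:var}, the sums over $i$ add up to at most $V$. The number of maximal runs in $J$ is at most one plus the number of its children in $\mathcal B$, and $L_k$ is increasing. Consequently,
\begin{equation}\label{eq:sum}
\log\|G_{I_0}\|\leq V+O\Big(\sum_{J\in\mathcal B}L_k+\sum_{J\text{ exceptional}}B_kH_{k+1}\Big).
\end{equation}

A cell which is not intact contains a tall or exceptional cell, possibly itself. A cell of generation $k$ is contained in $k+1$ cells. So \eqref{eq:LH} gives
\[
\sum_{J\in\mathcal B}L_k\leq L_0+\varepsilon\sum_{J\text{ tall}}H_k+\varepsilon\sum_{J\text{ exceptional}}H_k .
\]
In each tall cell, choose a run of intact children with $\ell_j(I)>H_k$ for some $j$. These runs are disjoint, because an intact cell contains no tall cell. By Lemma \ref{lem:var} and $L_k\leq H_k/2$, we get $\sum_{J\text{ tall}}H_k\leq2V$. Finally, by Lemma \ref{lem:rare}, the sums over exceptional cells have expectation
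\[
\lesssim\sum_kB_kH_{k+1}e^{8H_k}\eta_k^{1/5}\lesssim1 .
\]
Thus \eqref{eq:sum} gives $\E\log\|G_{I_0}\|\leq(1+O(\varepsilon))\,\E V+O(L_0)$, and so
\begin{equation}\label{eq:block}
\E\log\|G_{I_0}\|\leq\frac\pi4\sum_jM_j\|q_j\|_2^2+O\big(\varepsilon M_1\|q\|_2^2+L_0\big).
\end{equation}

To remove \eqref{eq:small}, we divide $I_0$ into $\lceil(M_1^2M_2)^{1/3}\|q\|_2^2/\eta_0\rceil$ intervals carrying equal parts of $\int|q|^2$. Each of them satisfies \eqref{eq:small}, and we add the corresponding inequalities \eqref{eq:block}. By Young's inequality,
\[
L_0\eta_0^{-1}(M_1^2M_2)^{1/3}\leq\varepsilon M_1+C_\varepsilon M_2 .
\]
This proves \eqref{eq:plan}, after a rescaling of $\varepsilon$. \qed

\section{Conclusion and perspectives}\label{sec:conc}

We have shown that the Kuramoto model in even dimension loses all coherence at weak coupling, and that for two-scale distributions this persists when the uniform state is unstable. Several questions remain. The first is to determine the exact global threshold for the Gaussian distribution, which calls for a sharp version of \eqref{eq:plan} when the $M_j$ are comparable. The second is to identify the incoherent state selected by a burst and the rate at which it is approached. It would also be interesting to treat agents whose state is a rotation matrix. In that case, the group attached to each eigenplane is larger than $\mathrm{SU}(1,1)$.

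\appendix

\section{Proof of Lemma \ref{lem:one}}\label{app:A}

We use the Poisson representation of bounded harmonic functions, the Paley--Wiener theorem and the weak type $(1,1)$ inequality for the Hilbert transform \cite{Gar}. Write $I=[t_0,t_1]$ and $E=\int_I|u|^2$, and omit the index $I$. The Picard series shows that $a-1$ and $b$ are integrals of $e^{i\lambda\tau}$ against finite measures, carried by $[0,|I|]$ and $-I$ respectively. Hence $a$, $e^{i\lambda t_1}b$ and $e^{-i\lambda t_0}\bar b$ extend from the real line to bounded holomorphic functions on the upper half-plane.

(i) Let $(a(t),b(t))$ be the first column of the solution, and let $c=e^{i\lambda t}b$. Then
\[
\dot a=\tfrac12\bar uc,\qquad\dot c=i\lambda c+\tfrac12ua,\qquad\frac d{dt}\big(|a|^2-|c|^2\big)=2\,\mathrm{Im}\lambda\,|c|^2 .
\]
For $\mathrm{Im}\lambda\geq0$, we get $|a|\geq1$, and $w=c/a$ satisfies $|w|<1$. At $\lambda=i\kappa$, we have $\dot w=-\kappa w+\frac12(u-\bar uw^2)$. It follows that $|w|\leq\sup|u|/\kappa$ and that $\kappa w\to u/2$ in $L^2(I)$ as $\kappa\to\infty$. Thus
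\begin{equation}\label{eq:asy}
\kappa\log a(i\kappa)=\frac\kappa2\int_I\bar uw\longrightarrow\frac E4 .
\end{equation}
The Poisson formula for $\log|a|\geq0$ and monotone convergence give (i).

(ii) The function $\Phi=1-1/a$ is bounded and holomorphic, and $|\Phi|^2\leq2\,\mathrm{Re}\,\Phi$ because $|1-\Phi|\leq1$. By \eqref{eq:asy} and the same argument, $\int_\R\mathrm{Re}\,\Phi=\pi E/4$. So $\Phi$ belongs to the Hardy space $H^2$, and $\mathrm{Im}\,\Phi$ is the Hilbert transform of $\mathrm{Re}\,\Phi$. This yields
\begin{equation}\label{eq:Phi}
\|\Phi\|_2^2\lesssim E,\qquad|\{|\Phi|>s\}|\lesssim E/s .
\end{equation}
Let $\beta=b/a$ and $\beta'=b/\bar a$. We have $|\beta|^2=|\beta'|^2=1-|a|^{-2}\leq2\log|a|$, so $\|\beta\|_2^2\lesssim E$. The functions $e^{i\lambda t_1}\beta$ and $e^{-i\lambda t_0}\overline{\beta'}$ are in $H^2$. Hence $\beta$ has spectrum in $[-t_1,\infty)$ and $\beta'$ has spectrum in $(-\infty,-t_0]$. Distinguishing $|a|\leq2$ from $|a|>2$, we see that $|1-a/\bar a|\leq4|\Phi|$. Therefore
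\[
\int_\R|\beta-\beta'|\leq4\|\beta\|_2\|\Phi\|_2\lesssim E .
\]
Let $y$ be the spectral projection of $\beta$ on $(-\infty,-t_0]$. It has spectrum in $-I$ and $\|y\|_2^2\lesssim E$. Moreover, $\beta-y$ is the spectral projection of $\beta-\beta'$ on $(-t_0,\infty)$, so that $|\{|\beta-y|>s\}|\lesssim E/s$. By (i), the set $\{|a|>2\}$ has measure $O(E)$. Outside this set, $|b-\beta|\leq|a-1|\leq2|\Phi|$. The entries of $R$ are $a-1$, $b-y$ and their conjugates, so \eqref{eq:Phi} completes the proof. \qed

\section{Proof of Lemma \ref{lem:var}}\label{app:B}

We write $u=q_j$, $\lambda=\omega_j$, $M=M_j$ and $m=M\|q\|_2^2$. For a bounded complex function $\varphi$, let $S_I^\varphi$ be the propagator of \eqref{eq:S} after $u$ is replaced by $ue^\varphi$ and $\bar u$ by $\bar ue^{-\varphi}$. It has determinant one. An imaginary $\varphi$ only changes the phase of $u$. If $e^\varphi$ equals a constant $z$ on $I$, then
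\begin{equation}\label{eq:gauge}
S_I^\varphi=\begin{pmatrix}a_I&z^{-1}\bar b_I\\ zb_I&\bar a_I\end{pmatrix}.
\end{equation}
We shall define $V_j$ as an average of $\log\|S^\varphi_{I_0}\|$ over small random functions $\varphi$.

\medskip\noindent
\textbf{Step 1: convexity.} For real bounded $\psi$, let
\[
\mathcal M(\psi)=\sup_\phi\,\E\log\|S_{I_0}^{\psi+i\phi}\|\geq0,
\]
the supremum being over real bounded $\phi$. Since $\|S\|\leq2|a|$, Lemma \ref{lem:one} (i) gives
\begin{equation}\label{eq:M0}
\mathcal M(0)\leq\frac\pi4M\|u\|_2^2+\log2 .
\end{equation}
For $\varphi=(1-\zeta)\psi_0+\zeta\psi_1+i\phi$, the function $\zeta\mapsto\E\log\|S^\varphi_{I_0}\|$ is bounded, continuous and subharmonic on the strip $0\leq\mathrm{Re}\,\zeta\leq1$. On the two edges, it is at most $\mathcal M(\psi_0)$ and $\mathcal M(\psi_1)$. By the three lines theorem, $\mathcal M$ is convex.

\medskip\noindent
\textbf{Step 2: a single level.} We claim that, if $|\psi|\leq1$ and $\psi$ is constant on the dyadic intervals of level $n\geq1$, then
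\begin{equation}\label{eq:Mn}
\mathcal M(\psi)\lesssim n^4(1+m).
\end{equation}
We absorb $e^{i\phi}$ into $u$, and consider only dyadic intervals of level at most $n$. Those of level $n$ are called leaves. On a leaf $J$, by \eqref{eq:gauge}, $S_J^\psi$ is conjugate to $S_J$ by a diagonal matrix with condition number at most $e$. Let $\tilde Y_J$ be the corresponding conjugate of $Y_J$. For a dyadic interval $I$, let $\tilde Y_I$ be the sum of the $\tilde Y_J$ over its leaves, and set
\[
\tilde R_I=S_I^\psi-1-\tilde Y_I,\qquad\Xi(I)=\sum_{\text{leaves }J\subset I}\min(1,\|\tilde R_J\|)+\sum_{\text{dyadic }J\subsetneq I}\|\tilde Y_J\|^2 .
\]
The functions $y_J$ of different leaves are orthogonal in $L^2(\R)$. So each level contributes $O(m)$ to the expectation of the second sum. With \eqref{eq:mom}, we get
\[
\E\,\Xi(I_0)\lesssim m\log(2+2^n/m)+nm\lesssim n(1+m).
\]
If $I$ has halves $I'<I''$, then
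\begin{gather*}
\tilde R_I=\tilde R_{I'}+\tilde R_{I''}+(\tilde Y_{I''}+\tilde R_{I''})(\tilde Y_{I'}+\tilde R_{I'}),\\
\Xi(I)=\Xi(I')+\Xi(I'')+\|\tilde Y_{I'}\|^2+\|\tilde Y_{I''}\|^2 .
\end{gather*}
Call $I$ good if $\Xi(I)\leq1/(9n^2)$. We show by induction on $i$ that a good interval of level $n-i$ satisfies $\|\tilde R_I\|\leq(1+1/n)^i\,\Xi(I)\leq3\,\Xi(I)$. This is clear for leaves. The halves of a good interval are good, and by induction they satisfy $\|\tilde Y\|+\|\tilde R\|\leq1/n$. Hence
\[
\|\tilde R_I\|\leq(1+1/n)\big(\|\tilde R_{I'}\|+\|\tilde R_{I''}\|\big)+\|\tilde Y_{I'}\|^2+\|\tilde Y_{I''}\|^2,
\]
which closes the induction. In particular, $\|S_I^\psi\|\leq2$ if $I$ is good and is not a leaf.

We now partition $I_0$ into the maximal dyadic intervals which are good or are leaves. As $\Xi$ is superadditive, each level contains at most $9n^2\,\Xi(I_0)$ intervals which are not good. So the partition has at most $1+9n^3\,\Xi(I_0)$ elements. On a leaf, $\|S_J^\psi\|\leq2e|a_J|$. Thus
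\[
\log\|S_{I_0}^\psi\|\lesssim1+n^3\,\Xi(I_0)+\sum_{\text{leaves }J}\log|a_J|,
\]
and \eqref{eq:Mn} follows from Lemma \ref{lem:one} (i).

\medskip\noindent
\textbf{Step 3: definition of $V_j$.} Let $\delta_n=\varepsilon n^{-6}/2$. To each dyadic interval $J$ of level $n\in\{1,\dots,N\}$, we attach $\delta_J=\delta_n$ and a variable $z_J$, uniformly distributed on the circle $|z-1|=\delta_J$. These variables are independent of each other and of $\lambda$. We set
\[
\varphi=\sum_J(\log z_J)\,\mathbf 1_J,\qquad V_j(\lambda)=\E_z\log\|S_{I_0}^\varphi\|\geq0 .
\]
We have $\mathrm{Re}\,\varphi=\sum_n2\delta_n\psi_n$, where $\psi_n$ is as in Step 2, and $\sum_n2\delta_n\leq1$. By convexity,
\[
\E V_j\leq\mathcal M(0)+O\Big(\sum_n\delta_nn^4(1+m)\Big).
\]
With \eqref{eq:M0}, this is the required bound on $\E V_j$.

\medskip\noindent
\textbf{Step 4: a lower bound on $V_j$.} Fix $\lambda$. Let $J_1<\dots<J_s$ be disjoint dyadic intervals with levels in $\{1,\dots,N\}$. Let $\Gamma_0,\dots,\Gamma_s$ be the complementary intervals in $I_0$, possibly empty. We claim that
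\begin{equation}\label{eq:low}
V_j\geq\sum_{i=1}^s\Big(\log|b_{J_i}|+2\log\frac{\delta_{J_i}}2\Big)+\sum_{i=0}^s\log|a_{\Gamma_i}| .
\end{equation}
The function $\log\|S^\varphi_{I_0}\|$ is subharmonic in each $z_J$. So its average can only decrease if all the variables other than $z_i:=z_{J_i}$ are set equal to $1$. The matrix then becomes $S_{\Gamma_s}S^\varphi_{J_s}\cdots S^\varphi_{J_1}S_{\Gamma_0}$. By \eqref{eq:gauge}, its entries are Laurent polynomials with exponents in $\{-1,0,1\}$. In one entry of the first column, the coefficient of the alternating monomial $z_1z_2^{-1}z_3\cdots$ is
\[
a_{\Gamma_0}\,b_{J_1}\,\bar a_{\Gamma_1}\,\bar b_{J_2}\,a_{\Gamma_2}\cdots,
\]
whose modulus is $\prod_i|b_{J_i}|\prod_i|a_{\Gamma_i}|$.

We extract this coefficient as in the theory of the Mahler measure \cite{Mah}. For $\delta\leq1$, the mean of $\log|z-\zeta|$ on $|z-1|=\delta$ is
\[
\log\max(|1-\zeta|,\delta)\geq\log\max(1,|\zeta|)+\log(\delta/2),
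\]
and that of $\log|z|$ is zero. By factorization, the mean of $\log|c_{-1}z^{-1}+c_0+c_1z|$ is therefore at least $\log\max(|c_{-1}|,|c_1|)+2\log(\delta/2)$. Applying this to $z_1,\dots,z_s$ in turn gives \eqref{eq:low}.

\medskip\noindent
\textbf{Step 5: conclusion.} Let $I$ belong to the family of the lemma, and let $n$ be the associated level. We write $I$ as a disjoint union of at most $2n$ dyadic intervals with levels in $\{1,\dots,n\}$. If all of them satisfy $\ell<1/n$, then $\ell(I)\leq2$, and $I$ gives a nonpositive term which we discard.

Otherwise, let $J$ and $J'$ be the first and the last of them with $\ell\geq1/n$, and let $\Gamma$ be the interval between them. If $J=J'$, the terms involving $J'$ and $\Gamma$ are omitted below. By subadditivity,
\[
\ell(I)\leq2+\ell(J)+\ell(\Gamma)+\ell(J').
\]
We have $|a|\geq e^\ell/2$ always, and $|b|=\sinh\ell\geq e^\ell/(4n)$ when $\ell\geq1/n$. Since $\delta_J,\delta_{J'}\geq\delta_n$, a suitable $c_\varepsilon$ gives
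\[
\ell(I)-c_\varepsilon\log(2n)\leq\log|b_J|+2\log\frac{\delta_J}2+\log|a_\Gamma|+\log|b_{J'}|+2\log\frac{\delta_{J'}}2 .
\]
We sum over the family and apply \eqref{eq:low} to all the selected intervals $J$, $J'$. The remaining complementary intervals satisfy $\log|a|\geq0$, so the sum is at most $V_j$. \qed

\end{document}
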